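\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title[Inner Amenable Groupoids Have Fixed Price 1]{A Short Proof That Inner Amenable Groupoids Have Fixed Price 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tucker-Drob and Wr\'obel proved that every principal extension of an inner amenable discrete p.m.p.\ groupoid has cost 1. We give a short proof, which includes the case of groups instead of quoting it. The main step is an elementary dichotomy. For a subrelation lifted from the groupoid, either the finite contact sets between its classes witness its amenability, or two rounds of merging classes that touch infinitely recover the whole relation on a set of positive measure.
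\end{abstract}

\maketitle

\section{Introduction}

The cost of a p.m.p.\ equivalence relation measures how many edges per point are needed to connect its classes. It was defined by Levitt \cite{Le}, and its theory is largely due to Gaboriau \cite{Ga}; see \cite{KM} for an exposition. An aperiodic relation has cost at least 1. Equality holds for amenable relations by the Connes--Feldman--Weiss theorem \cite{CFW}. Kechris \cite[Theorem 8.1]{Ke} obtained equality for ergodic relations whose full group has a nontrivial asymptotically central sequence.

A discrete p.m.p.\ groupoid has fixed price 1 if all of its principal extensions have cost 1. For a group, these extensions are the free p.m.p.\ actions. Recent examples include higher rank lattices \cite{FMW} and products of two infinite groups \cite{Kh}, and Slutsky \cite{Sl} has found a short criterion covering both. On the other hand, a group without fixed price is announced in \cite{OAI}.

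Inner amenability of groups goes back to Effros \cite{Ef}. Tucker-Drob proved that inner amenable groups have fixed price 1 \cite[Theorem 5]{TD}, and more recently that all their $\ell^2$-Betti numbers vanish \cite{TD2}. Kida and Tucker-Drob \cite{KT} carried the notion over to groupoids, where it includes the relations considered by Kechris. The subject of this note is the resulting common generalization.

\begin{thm}[Tucker-Drob and Wr\'obel \cite{TW}]\label{thm:main}
Every principal extension $\varphi:R\to\G$ of an inner amenable discrete p.m.p.\ groupoid has cost $1$.
\end{thm}

The proof in \cite{TW} rests on a q-normality theorem for nowhere amenable subgroupoids \cite[Theorem 4.1]{TW}. To obtain it, the authors develop amenable actions of groupoids on fibered spaces and extend a folklore lemma on stabilizers to such actions. When the unit space is finite, they quote the theorem for groups from \cite{TD}.

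We keep their plan of finding a cheap nonamenable subrelation and enlarging it twice, but replace this machinery by a direct proof of the following statement.

\begin{thm}\label{thm:intro}
Let $\varphi:R\to\G$ be as above, let $\h\leq\G$ be a Borel subgroupoid containing all units, and put $E=\varphi^{-1}(\h)$. There is an $E$-invariant Borel set $B$ such that $E$ is amenable off $B$ and, for each $\delta>0$, adding a suitable set of measure at most $\delta$ to $E$ generates a relation containing $R|_B$.
\end{thm}

The idea is to work in $R$, where there is no isotropy. Inner amenability attaches to each point $x$ a sequence of measures $p_n^x$ on its $R$-class. If another $E$-class does not touch the class of $x$ infinitely, then it singles out a finite subset of the class of $x$, and we move its $p_n^x$-mass there. Where the total mass moved is infinite, this produces Reiter functions for $E$. Elsewhere, almost all the mass lies in classes that can be joined to $x$ at negligible cost.

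Theorem \ref{thm:main} then follows by adding generators in small steps and stopping when amenability first fails. If the unit space of $\G$ has an atom, the small steps come from a large amenable subgroup with nonamenable centralizer. This use of centralizers is the strategy of \cite{TD}, and we prove the little that is needed in Section \ref{sec:groups}. No result of \cite{TD}, \cite{KT} or \cite{TW} is assumed. The facts about cost and amenability that we quote are the classical ones listed in Section \ref{sec:facts}.

\section{Preliminaries}

\subsection{Groupoids}\label{sec:groupoids}

Let $\G$ be a discrete p.m.p.\ groupoid with unit space $(\G^0,\mu^0)$, source and range maps $s$ and $r$, and measure $\mu^1(D)=\int|D\cap s^{-1}(u)|\,d\mu^0(u)$. For $U\subseteq\G^0$ write $\G_U=r^{-1}(U)\cap s^{-1}(U)$. The \textbf{full group} $[\G]$ consists of the Borel sets $\gamma\subseteq\G$ on which $s$ and $r$ are bijections onto $\G^0$. We write $\gamma_u$ for the element of $\gamma$ with source $u$. The conjugation $g\mapsto\gamma g\gamma^{-1}:=\gamma_{r(g)}\,g\,\gamma_{s(g)}^{-1}$ preserves $\mu^1$, and for a function $f$ on $\G$ we put $f^\gamma(g)=f(\gamma g\gamma^{-1})$.

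\begin{definition}[\cite{KT,TW}]\label{def:ia}
The groupoid $\G$ is \textbf{inner amenable} if there is a mean $m$ on $L^\infty(\G,\mu^1)$ which is invariant under inversion and satisfies
\begin{enumerate}
\item $m(\G_U)=\mu^0(U)$ for all Borel $U\subseteq\G^0$;
\item $m(f^\gamma)=m(f)$ for all $f\in L^\infty(\G,\mu^1)$ and $\gamma\in[\G]$;
\item $m(D)=0$ whenever $\mu^1(D)<\infty$.
\end{enumerate}
\end{definition}

For a group this asks for an atomless conjugation-invariant mean. Invariance under inversion will play no role.

Fix a countable subgroup $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ of $[\G]$ whose union is $\G$. To find one, use the Lusin--Novikov theorem to cover $\G$ by countably many partial bisections, each of which either lies in the isotropy or has disjoint source and range. Complete each by units, adding its inverse in the second case.

Let $R$ be a countable Borel equivalence relation on $X$ preserving a probability measure $\mu$. We view $(y,x)\in R$ as an arrow from $x$ to $y$, and put $\nu(D)=\int|\{y:(y,x)\in D\}|\,d\mu(x)$ for Borel $D\subseteq R$.

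\begin{definition}
A \textbf{principal extension} of $\G$ is such a relation together with a Borel homomorphism $\varphi:R\to\G$ satisfying $\varphi_*\nu=\mu^1$.
\end{definition}

The set $\varphi^{-1}(\G^0)$ contains the diagonal and has measure 1, so the two agree almost everywhere. Hence $\varphi_*\mu=\mu^0$, and $\varphi$ is injective on almost every source fiber. For $\gamma\in\Gamma$, the set $\varphi^{-1}(\gamma)$ has measure 1 and meets almost every source fiber at most once, hence exactly once. After discarding an invariant null set, we therefore have for all $x\in X$ that
\begin{equation}\label{eq:bij}
y\mapsto\varphi(y,x)\ \text{ is a bijection from }[x]_R\text{ onto }s^{-1}(\varphi(x)).
\end{equation}
The rule $\varphi(\gamma x,x)=\gamma_{\varphi(x)}$ now defines an action of $\Gamma$ on $X$ whose orbit relation is $R$, and $\varphi(\gamma y,\gamma x)=\gamma\varphi(y,x)\gamma^{-1}$.

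\subsection{Amenability and Cost}\label{sec:facts}

In the rest of this section $\mu$ may be any $R$-invariant probability measure on $X$. We write $\langle D\rangle$ for the equivalence relation generated by $D\subseteq R$, and $E\leq R$ for a Borel subequivalence relation. The \textbf{cost} $C_\mu(R)$ is the infimum of $\nu(D)$ over Borel sets $D$ with $\langle D\rangle=R$ almost everywhere. The relation $E$ is \textbf{amenable} if there are probability measures $\lambda_k^x$ on $[x]_E$, depending on $x$ in a Borel way, such that $\|\lambda_k^x-\lambda_k^{x'}\|\to0$ for almost every $(x',x)\in E$. Here $\|\cdot\|$ is the $\ell^1$-norm.

We use the following facts about p.m.p.\ relations, all of which can be found in \cite{KM}.
\begin{itemize}
\item[(F1)] An amenable relation is generated, off a null set, by a single Borel automorphism \cite{CFW}.
\item[(F2)] The union of an increasing sequence of amenable relations is amenable. The orbit relation of a free p.m.p.\ action of a countable group is amenable if and only if the group is.
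\item[(F3)] For each $N\geq1$, some Borel set of measure at most $1/N$ meets every class with at least $N$ elements. (Use a transversal for the finite classes and the marker lemma for the infinite ones.)
\item[(F4)] An aperiodic relation has cost at least 1. The cost of a relation is the integral of the costs of its ergodic components.
\end{itemize}

\begin{lemma}\label{lem:cost}
Suppose that $\mu$ is ergodic for $R$, that $E\leq R$ is amenable, and that $D\subseteq R$ is Borel. If $\langle E\cup D\rangle$ contains $R|_B$ for some Borel set $B$ of positive measure, then $C_\mu(R)\leq1+\nu(D)$.
\end{lemma}

\begin{proof}
The hypothesis persists when $B$ is replaced by its $\langle E\cup D\rangle$-saturation, so assume that $B$ is invariant under this relation. By (F1), let $T$ generate $E$. Put $f(x)=Tx$ for $x\in B$. For $x\notin B$, let $f(x)$ be the first of $\gamma_1x,\gamma_2x,\dots$ that lies in $B$; it exists almost everywhere by ergodicity. The graph $\{(f(x),x)\}$ has measure 1. Together with $D$, it generates $R|_B$ and attaches almost every other point to $B$.
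\end{proof}

\subsection{Infinite Touching}

\begin{definition}
Let $E\leq R$. Two $E$-classes $P$ and $Q$ \textbf{touch infinitely} if $P\cap\gamma^{-1}Q$ is infinite for some $\gamma\in\Gamma$. We write $E^+$ for the equivalence relation obtained from $E$ by merging all such pairs of classes, and $E^{++}$ for $(E^+)^+$.
\end{definition}

These relations are Borel, since all quantifiers can be taken over $\Gamma$. The next lemma is the usual marker argument behind weak normality criteria for cost. It goes back to Gaboriau and Furman (see \cite{Ga} and \cite[Proposition A.2]{TD}), and infinite touching is used in the same way in \cite{FMW,Kh}.

\begin{lemma}\label{lem:touch}
For every $E\leq R$ and $\delta>0$ there is a Borel set $D\subseteq R$ with $\nu(D)\leq\delta$ and $E^+=\langle E\cup D\rangle$.
\end{lemma}

\begin{proof}
The classes of $E_i=\{(y,x)\in E:(\gamma_iy,\gamma_ix)\in E\}$ are the nonempty sets $P\cap\gamma_i^{-1}Q$, where $P$ and $Q$ are $E$-classes. By (F3) there is a Borel set $M_i$ with $\mu(M_i)\leq2^{-i}\delta$ which meets exactly the infinite $E_i$-classes. Take $D=\{(\gamma_ix,x):i\geq1,\ x\in M_i\}$.
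\end{proof}

\section{A Folklore Lemma and Large Centralizers}\label{sec:groups}

This section concerns countable groups only. We write $Z_L(g)$ and $Z_L(A)$ for centralizers in $L$. The first lemma is folklore, with roots in \cite{vN}.

\begin{lemma}\label{lem:folk}
Let $m$ be a conjugation-invariant mean on $G$, and let $L\leq G$ be nonamenable. Then $W=\{g\in G:Z_L(g)\text{ is amenable}\}$ satisfies $m(W)=0$.
\end{lemma}

\begin{proof}
The group $L$ acts on $W$ by conjugation. For one $g$ in each orbit, choose a mean $\theta_g$ on $L$ which is invariant under left translation by $Z_L(g)$. Then $\theta_{lgl^{-1}}:=l\theta_g$ is well defined for $l\in L$, and $\int_W\theta_g\,dm(g)$ is a left-invariant finitely additive measure on $L$ of total mass $m(W)$. Since $L$ is nonamenable, this mass is 0.
\end{proof}

The second is a weak form of \cite[Theorem 9]{TD}, and the idea of producing commuting nonamenable subgroups comes from there.

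\begin{lemma}\label{lem:central}
Let $G$ be inner amenable and nonamenable. For each $N\geq1$ there is an amenable subgroup $A\leq G$ such that $|A|\geq N$ and $Z_G(A)$ is nonamenable.
\end{lemma}

\begin{proof}
Suppose that there is no such $A$. We show by induction on $k$ that $G$ contains pairwise commuting nonamenable subgroups $L_1,\dots,L_k$, starting with $L_1=G$.

Given $L_1,\dots,L_k$, Lemma \ref{lem:folk} applied to an atomless mean provides infinitely many $g$ for which all the groups $Z_{L_i}(g)$ are nonamenable. Choose one, and replace each $L_i$ by $Z_{L_i}(g)$. Do this $N$ times, with distinct elements $g_1,\dots,g_N$. The group $L_{k+1}=\langle g_1,\dots,g_N\rangle$ commutes with the resulting $L_1,\dots,L_k$. It has at least $N$ elements and a nonamenable centralizer, so it is nonamenable by our supposition. This completes the induction.

Now take $k=N+1$ and choose distinct elements $a_i\in L_i$ for $i\leq N$. They generate an abelian group with at least $N$ elements which is centralized by $L_{N+1}$, a contradiction.
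\end{proof}

\section{Cost of Inner Amenable Groupoids}

Let $\varphi:R\to\G$ be a principal extension of an inner amenable groupoid, with $\Gamma$ acting on $X$ as in Section \ref{sec:groupoids}. Identify $\G^0$ with a Borel subset of $[0,1]$, and fix a countable algebra $\U$ of Borel subsets of $\G^0$ containing the traces of all intervals with rational endpoints. For $U\in\U$, put $X_U=\{x\in X:\varphi(x)\in U\}$.

We first pass from the mean to a sequence by Day's convexity argument \cite{Day}; compare \cite[Theorem 3.6]{KT}.

\begin{lemma}\label{lem:kernels}
There are Borel functions $\xi_n:\G\to[0,\infty)$ such that, for all $x$ in an invariant conull Borel set, the measures $p_n^x$ on $[x]_R$ given by $p_n^x(y)=\xi_n(\varphi(y,x))$ satisfy
\begin{itemize}
\item[(a)] $\sum_n|p_n^x(X_U)-1_{X_U}(x)|<\infty$ for all $U\in\U$;
\item[(b)] $p_n^x(y)\to0$ for all $y\in[x]_R$;
\item[(c)] $\sum_n\|\gamma_*p_n^x-p_n^{\gamma x}\|<\infty$ for all $\gamma\in\Gamma$.
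\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be as in Definition \ref{def:ia}. Since $m(\G_U)+m(\G_{\G^0\setminus U})=1$, the arrows between a Borel set $U$ and its complement form an $m$-null set. Thus
\begin{equation}\label{eq:bal}
m(r^{-1}(U)\cap s^{-1}(V))=m(\G_{U\cap V})=\mu^0(U\cap V)
\end{equation}
for all Borel $U,V\subseteq\G^0$. For $\xi\in L^1(\G)$ define $s_*\xi\in L^1(\G^0)$ by $s_*\xi(u)=\sum_{s(g)=u}\xi(g)$, and consider the countably many expressions
\[
s_*(1_{r^{-1}(U)}\xi)-1_U,\qquad 1_\gamma\,\xi,\qquad \xi^\gamma-\xi\qquad(U\in\U,\ \gamma\in\Gamma).
\]
Let $\xi$ run through a net of nonnegative unit vectors converging weak-$*$ to $m$. The three kinds of expression tend weakly to 0 in $L^1$, by \eqref{eq:bal}, by (3) and by (2), respectively. They are affine in $\xi$. Hence, after enumerating them, Mazur's theorem gives a nonnegative unit vector $\xi_n$ for which the first $n$ have norm less than $2^{-n}$.

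By \eqref{eq:bij}, the norms of the three expressions at $\xi_n$ are the $\mu$-integrals of
\[
|p_n^x(X_U)-1_{X_U}(x)|,\qquad p_n^x(\gamma x),\qquad\|\gamma_*p_n^x-p_n^{\gamma x}\|.
\]
So each of these is summable in $n$ for almost every $x$.
\end{proof}

From now on we assume that (a)--(c) hold for \emph{every} $x\in X$. Taking $U=\G^0$ in (a) gives $\|p_n^x\|\to1$. By (b), any set $P\subseteq[x]_R$ with $p_n^x(P)\to1$ is infinite. In particular, $R$ is aperiodic. The measure $\mu^0$ will not be used again, and everything below applies to an arbitrary $R$-invariant probability measure $\mu$.

Call $E\leq R$ \textbf{admissible} if it is generated by the graphs of some family of maps $\gamma|_{X_U}$ with $\gamma\in\Gamma$ and $U\in\U$. Here is the main step.

\begin{thm}\label{thm:dich}
If $E$ is admissible, then there is an $E$-invariant Borel set $B$ such that $E|_{X\setminus B}$ is amenable and $R|_B\subseteq E^{++}$.
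\end{thm}

\begin{proof}
We first check that for all $(x',x)\in E$,
\begin{equation}\label{eq:lump}
\sum_n\sum_Q|p_n^x(Q)-p_n^{x'}(Q)|<\infty,
\end{equation}
where $Q$ ranges over the $E$-classes in $[x]_R$. By the triangle inequality we may assume that $x\in X_U$ and $x'=\gamma x$, where $\gamma|_{X_U}$ is one of the generators of $E$. As $\gamma$ keeps every point of $X_U$ in its own $E$-class, the inner sum is at most
\[
2p_n^x(X\setminus X_U)+\|\gamma_*p_n^x-p_n^{\gamma x}\|.
\]
This is summable by (a) and (c).

Let $P$ and $Q$ be $E$-classes lying in the same $R$-class but in different $E^+$-classes. The sets $P\cap\gamma_i^{-1}Q$ are all finite, and they are not all empty. Let $\tau_{P,Q}$ be the uniform probability measure on the first nonempty one. Define a measure on $[x]_E$, Borel in $x$, by
\[
q_n^x=\sum_{Q\subseteq[x]_R\setminus[x]_{E^+}}p_n^x(Q)\,\tau_{[x]_E,Q}.
\]
Its mass is $\|q_n^x\|=p_n^x([x]_R\setminus[x]_{E^+})$. The range of summation and the measures $\tau_{[x]_E,Q}$ depend only on $[x]_E$, so \eqref{eq:lump} gives
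\[
\sum_n\|q_n^x-q_n^{x'}\|<\infty\qquad\text{for all }(x',x)\in E.
\]
In particular, the set $B=\{x:\sum_n\|q_n^x\|<\infty\}$ is $E$-invariant.

For $x\notin B$, the masses of the partial sums $\sum_{n\leq k}q_n^x$ tend to infinity, while the partial sums at two $E$-equivalent points stay a bounded distance apart. Normalize them to probability measures $\lambda_k^x$, using the point mass at $x$ if the sum is zero. Then $\|\lambda_k^x-\lambda_k^{x'}\|\to0$, so $E|_{X\setminus B}$ is amenable.

Finally, let $x$ and $\gamma x$ lie in $B$, and let $P$ and $Q$ be their respective $E^+$-classes. By the definition of $B$ we have $p_n^x(P)\to1$ and $p_n^{\gamma x}(Q)\to1$. By (c), also $p_n^x(\gamma^{-1}Q)\to1$. Therefore $p_n^x(P\cap\gamma^{-1}Q)\to1$, and this intersection is infinite. Thus $P$ and $Q$ touch infinitely, and $(\gamma x,x)\in E^{++}$.
\end{proof}

Theorem \ref{thm:intro} follows from this and two applications of Lemma \ref{lem:touch}, because $\varphi^{-1}(\h)$ is admissible when $\U$ is chosen to contain the sets $s(\gamma\cap\h)$ for $\gamma\in\Gamma$. For Theorem \ref{thm:main} we need the following consequence: if the cost exceeds 1, then small steps cannot destroy amenability.

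\begin{cor}\label{cor:steps}
Suppose that $\mu$ is ergodic and $C_\mu(R)>1+1/N$. Let $E_0\leq E_1\leq\cdots$ be admissible, with $E_0$ amenable. Assume that for each $k\geq1$ we have $E_k=\langle E_{k-1}\cup D_k\rangle$ for a Borel set $D_k$ with $\nu(D_k)\leq1/N$. Then $\bigcup_kE_k$ is amenable.
\end{cor}

\begin{proof}
Otherwise, by (F2), there is a least $k\geq1$ for which $E_k$ is nonamenable. The set $B$ given by Theorem \ref{thm:dich} for $E_k$ then has positive measure. For any $\delta>0$, two applications of Lemma \ref{lem:touch} give a set $D$ with $\nu(D)\leq\delta$ and
\[
\langle E_{k-1}\cup D_k\cup D\rangle=E_k^{++}\supseteq R|_B.
\]
Lemma \ref{lem:cost} yields $C_\mu(R)\leq1+1/N+\delta$, which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $R$ is aperiodic, by (F4) it is enough to show that $C_\mu(R)\leq1$ for every ergodic $R$-invariant probability measure $\mu$. Suppose instead that $C_\mu(R)>1+1/N$ for some such $\mu$ and some $N\geq1$.

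\emph{Case 1: $\varphi_*\mu$ has no atoms.} Partition $\G^0$ into finitely many sets $U\in\U$ with $\mu(X_U)\leq1/N$. List the maps $\gamma|_{X_U}$, for $\gamma\in\Gamma$ and $U$ in the partition, and let $E_k$ be generated by the first $k$ of them. By Corollary \ref{cor:steps}, $R=\bigcup_kE_k$ is amenable. Its cost is then at most 1 by (F1), a contradiction.

\emph{Case 2: $\varphi_*\mu$ has an atom $u$.} By invariance and ergodicity, the orbit of $u$ in $\G^0$ is finite and its preimage in $X$ is conull. Restrict $X$ to this preimage. Then $Y=\{x:\varphi(x)=u\}$ equals $X_U$ for some $U\in\U$.

By \eqref{eq:bij}, the rule $\varphi(gx,x)=g$ defines a free action of the isotropy group $G=\G_{\{u\}}$ on $Y$, with orbit relation $R|_Y$. For $L\leq G$, let $E_L$ be the relation whose classes are the $L$-orbits in $Y$ and the singletons outside $Y$. Each $g\in G$ acts as $\gamma|_Y$ for any $\gamma\in\Gamma$ containing $g$, so $E_L$ is admissible. By (F2), $E_L$ is amenable if and only if $L$ is. In particular $G$ is nonamenable, since otherwise Lemma \ref{lem:cost} with $E=E_G$, $B=Y$ and $D=\varnothing$ would give $C_\mu(R)\leq1$.

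For $x\in Y$ and $h\in G$ we have $p_n^x(hx)=\xi_n(h)$. So (a), (b) and (c) give, for every $g\in G$,
\[
\sum_{h\in G}\xi_n(h)\to1,\qquad\xi_n(g)\to0,\qquad\sum_{h\in G}|\xi_n(ghg^{-1})-\xi_n(h)|\to0.
\]
A weak-$*$ cluster point of $(\xi_n|_G)$ shows that $G$ is inner amenable. By Lemma \ref{lem:central}, there is an amenable subgroup $A\leq G$ with $|A|\geq N$ whose centralizer $Z_G(A)=\{z_1,z_2,\dots\}$ is nonamenable. Put $L_0=A$ and $L_k=\langle A,z_1,\dots,z_k\rangle$.

By (F3), choose a Borel set $M\subseteq Y$ with $\mu(M)\leq1/N$ which meets every $A$-orbit in $Y$. Since $z_k(ax)=a(z_kx)$ for $a\in A$ and $x\in M$, the relation $E_{L_k}$ is generated by $E_{L_{k-1}}$ and the graph of $z_k|_M$. By Corollary \ref{cor:steps}, $\bigcup_kE_{L_k}$ is amenable, and hence so is the group $\bigcup_kL_k$. This group contains $Z_G(A)$, a contradiction.
\end{proof}

\end{document}
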